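\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1.12in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ULus}{U_{\A}^{\mathrm{Lus}}}
\newcommand{\UDr}{U_{\A}^{\mathrm{Dr}}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{Integral Forms of Twisted Quantum Affine Algebras\\
without Quantum Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
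Jiang and Jing proved that the divided powers of the real Drinfeld currents,
together with the group-like elements, generate Lusztig's integral form of a
twisted quantum affine algebra except in type $A_{2n}^{(2)}$. In that type
one has to invert exactly the cyclotomic polynomials $\Phi_{4r}(q)$,
$r\geq1$, if $n=1$, and $\Phi_{8r}(q)$, $r\geq1$, if $n\geq2$. We give a
short proof of this theorem. Sufficiency follows from a bimodule lemma and
one skew derivation. Necessity follows from an induction on the weights of a
simple highest weight module. Each argument treats all ranks and all
cyclotomic indices at once.
\end{abstract}

\section*{Introduction}

A quantum affine algebra can be generated by Chevalley generators or by
Drinfeld's currents \cite{Dr}. The two descriptions were identified through
the braid group action by Beck \cite{B} in the untwisted types, and Damiani
\cite{D1,D2} completed the proof in the twisted types. The divided powers of
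each set of generators, with the group-like elements, generate an algebra
over $\A=\Z[q,q^{-1}]$. The Chevalley generators give Lusztig's form $\ULus$,
and the real currents give a subalgebra $\UDr$ of it.

For enveloping algebras the comparison is known. Garland \cite{G} and Mitzman
\cite{M} described the Chevalley form. Damiani--Paolini \cite{DP} and Paolini
\cite{P} showed that the current form is smaller precisely in type
$A_{2n}^{(2)}$. In the quantum setting, equality holds in the simply-laced
untwisted types \cite{BCP,CJ}.

The twisted quantum case was settled by Jiang and Jing
\cite[Theorem~1.8]{JJ}. Outside type $A_{2n}^{(2)}$ the forms are equal. In
type $A_{2n}^{(2)}$ the least localization of $\A$ that makes them equal is
\[
 C^*=\A[\Phi_{4r}(q)^{-1}\mid r\geq1]\quad(n=1),\qquad
 B^*=\A[\Phi_{8r}(q)^{-1}\mid r\geq1]\quad(n\geq2).
\]
Their proof of sufficiency establishes braid stability properties of $\UDr$
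by means of $A_1^{(1)}$ vertex subalgebras, transports root vectors along
explicit Weyl group elements, and treats $n=1$ and $n\geq2$ separately. Their
proof of necessity applies Lusztig's quantum Frobenius homomorphism to two
families of scaled root data. The primes $\Phi_4$ and $\Phi_8$ lie outside
the hypotheses of Lusztig's theorem, and for them a quotient of the modified
quantum group is constructed.

The purpose of this paper is to prove the same theorem without these
constructions. There are three steps.

First, the bimodule generated by $E_0^{(a)}$ over the Lusztig form of the
finite-type subalgebra is also generated by any image of $E_0^{(a)}$ under
the finite braid group. Outside type $A_{2n}^{(2)}$ one such image is a
divided power of a current, up to a unit. This gives equality, and no braid
stability of $\UDr$ is needed.

Second, in type $A_{2n}^{(2)}$ the same lemma puts $T_0(E_1^{(a)})$ in
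$\UDr$. A computation at the nodes $0$ and $1$, identical for all $n$, then
produces an explicit multiple of $E_0^{(a)}$.

Third, over a field in which $\Phi_k(q)=0$, the weights of a suitable simple
highest weight module differ by elements of a scaled root lattice. The proof
is a short induction with no condition on $k$. For the indices $k$ in the
theorem, the currents then preserve a parity decomposition of this module,
while a divided power of $F_0$ does not.

Several ingredients are taken from earlier work, although we prove them here.
Lemma~\ref{lem:current} is the mechanism behind Beck's formula for $E_0$
\cite[Remark after Theorem~4.7]{B}, and it is also used in
\cite[Lemma~4.2]{JJ}. The multipliers in Proposition~\ref{prop:multiple}, the
relations \eqref{eq:cell} for $n=1$, and the parity count in
Proposition~\ref{prop:parity} are found in
\cite[Sections~6, 7 and~9]{JJ}. Lemma~\ref{lem:weights} is a version of a
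result of Lusztig on simple modules at roots of unity
(\cite[Section~7]{L1}, \cite[\S35.3]{L2}). The vanishing of Gaussian
binomials enters its proof much as it enters the straightening argument of
\cite[Appendix~A]{JJ}. Our contribution is the bimodule argument, the
reduction of every rank to the nodes $0$ and $1$, and the observation that
Lemma~\ref{lem:weights} replaces both quantum Frobenius and the special
quotient.

Section~\ref{sec:conventions} lists the standard facts we use and states the
theorem. Part~\ref{part:one} treats the types other than $A_{2n}^{(2)}$. In
Part~\ref{part:two}, Section~\ref{sec:sufficiency} proves sufficiency,
Section~\ref{sec:necessity} constructs the obstruction, and
Section~\ref{sec:least} concludes.

\section{Conventions, the two forms, and the main theorem}
\label{sec:conventions}

\subsection{Root data, braid operators, and currents}

Our conventions agree with those of \cite{D2,JJ}. Let $\K=\mathbb Q(q)$. Let
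$(a_{ij})_{i,j\in I}$ be a Cartan matrix of twisted affine type
$\mathfrak g$, where $I=\{0\}\sqcup I_0$ and $I_0=\{1,\dots,n\}$. Let $d_i$
be the coprime positive integers with $d_ia_{ij}=d_ja_{ji}$, and put
$q_i=q^{d_i}$. On the root lattice $Q=\bigoplus_i\Z\alpha_i$ we have
$\langle h_i,\alpha_j\rangle=a_{ij}$ and $(\alpha_i\mid\alpha_j)=d_ia_{ij}$.
Put $Q_+=\sum_i\Z_{\geq0}\alpha_i$, and write the null root as
$\delta=\alpha_0+\theta$.

If $\mathfrak g\neq A_{2n}^{(2)}$, then $\theta$ is a root of the finite root
system on $I_0$ \cite[\S6.4]{K}. If $\mathfrak g=A_{2n}^{(2)}$, the Dynkin
diagram is the chain $0,1,\dots,n$, with $a_{i,i+1}=-1$ and
\begin{equation}\label{eq:data}
 (d_0,\dots,d_n)=(4,2,\dots,2,1),\qquad
 \theta=2(\alpha_1+\dots+\alpha_n).
\end{equation}
For $n=1$ this means $(d_0,d_1)=(4,1)$.

For $c\in\Z$ and $p\geq0$ we use the Laurent polynomials
\[
 [c]_v=\frac{v^c-v^{-c}}{v-v^{-1}},\qquad
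 [p]_v!=\prod_{h=1}^p[h]_v,\qquad
 \qbin cp_v=\prod_{h=1}^p\frac{[c-h+1]_v}{[h]_v}.
\]
We write $x\doteq y$ if $x=\pm q^cy$ for some $c\in\Z$.

\medskip\noindent\textbf{The algebra.}
Let $U$ be the $\K$-algebra generated by $E_i$, $F_i$ and commuting
invertible elements $K_i$ $(i\in I)$, subject to the quantum Serre relations
and
\[
 K_iE_jK_i^{-1}=q_i^{a_{ij}}E_j,\qquad
 K_iF_jK_i^{-1}=q_i^{-a_{ij}}F_j,\qquad
 [E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}}.
\]
It is $Q$-graded, with $\deg E_i=\alpha_i=-\deg F_i$. Put
$E_i^{(a)}=E_i^a/[a]_{q_i}!$ and $F_i^{(a)}=F_i^a/[a]_{q_i}!$, and put
$K_\mu=\prod_iK_i^{m_i}$ for $\mu=\sum_im_i\alpha_i$. For homogeneous $y$,
\begin{equation}\label{eq:torus}
 (K_\mu y)^a\doteq(yK_\mu)^a\doteq K_{a\mu}y^a.
\end{equation}
Let $\Omega$ be the ring anti-involution of $U$ that exchanges $E_i$ with
$F_i$ and inverts $q$ and the $K_i$.

\medskip\noindent\textbf{The braid action.}
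For $J\subseteq I$ let $W_J=\langle s_j\mid j\in J\rangle$. The extended
affine Weyl group $\widehat W$ is the semidirect product of $W_I$ and a group
of diagram automorphisms. Each $x\in\widehat W$ gives an automorphism $T_x$
of $U$. It commutes with $\Omega$, sends $K_\mu$ to $K_{x\mu}$, and carries
degree $\mu$ to degree $x\mu$. Diagram automorphisms act by permuting the
generators. The operators $T_i=T_{s_i}$ satisfy
\[
\begin{gathered}
 T_i(E_i)=-F_iK_i,\qquad T_i^{-1}(E_i)=-K_i^{-1}F_i,\\
 T_i(E_j)=\sum_{r+s=-a_{ij}}(-1)^rq_i^{-s}E_i^{(r)}E_jE_i^{(s)}
 \qquad(i\neq j).
\end{gathered}
\]
We use three standard facts.
\begin{itemize}
\item[(B1)] If $x(\alpha_i)>0$, then $T_{xs_i}=T_xT_i$. If
$x^{-1}(\alpha_i)>0$, then $T_{s_ix}=T_iT_x$.
\item[(B2)] If $x(\alpha_i)=\alpha_j$, then $T_x(E_i)=E_j$.
\item[(B3)] For $i\neq j$, both $T_i(E_j^{(a)})$ and $T_i^{-1}(E_j^{(a)})$
are $\A$-linear combinations of the products $E_i^{(r)}E_j^{(a)}E_i^{(s)}$
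with $r+s=-a\,a_{ij}$.
\end{itemize}
Fact (B1) expresses that $T_x$ is computed from any reduced word for $x$. For
(B2) see \cite[Lemma~3.2]{B} and \cite[Remark~2.3(v)]{D2}. Fact (B3) is read
off from the formulas in \cite[\S37.1.3]{L2}, since $T_i$ agrees with
Lusztig's $T''_{i,1}$ up to a sign on each homogeneous component.

\medskip\noindent\textbf{The real currents.}
For $i\in I_0$, let $\nu_i$ be the least positive integer such that
$\nu_i\delta-\alpha_i$ is a real root. In type $A_{2n}^{(2)}$ every $\nu_i$
equals $1$. The group $\widehat W$ contains the translation $t_i$ which sends
$\alpha_i$ to $\alpha_i-\nu_i\delta$ and fixes $\delta$ and the $\alpha_j$
with $j\in I_0\setminus\{i\}$. As in \cite{JJ}, the Drinfeld realization is
identified with $U$ by the isomorphism of \cite[Definition~4.1]{D2}. The real
currents are then
\begin{equation}\label{eq:currents}
 x^+_{i,\nu_ir}=o(i)^r\,T_{t_i}^{-r}(E_i),\qquad
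 x^-_{i,\nu_ir}=o(i)^r\,T_{t_i}^{r}(F_i)\qquad(i\in I_0,\ r\in\Z),
\end{equation}
for certain signs $o(i)$. Nothing else about the Drinfeld realization will be
used. The current $x^\pm_{i,r}$ has degree $r\delta\pm\alpha_i$, and its
divided powers are $(x^\pm_{i,r})^{(a)}=(x^\pm_{i,r})^a/[a]_{q_i}!$.

\subsection{The Lusztig form and the current form}

\begin{definition}
For $J\subseteq I$, let $U_J$ be the $\A$-subalgebra of $U$ generated by
$E_j^{(a)}$, $F_j^{(a)}$ and $K_j^{\pm1}$ for $j\in J$ and $a\geq0$. The
\emph{Lusztig form} is $\ULus=U_I$. The \emph{current form} $\UDr$ is the
$\A$-subalgebra generated by $K_\delta^{\pm1}$, $K_i^{\pm1}$ and
$(x^\pm_{i,r})^{(a)}$ for $i\in I_0$, $r\in\nu_i\Z$ and $a\geq0$.
\end{definition}

The formulas for $T_j^{\pm1}(E_j)$, together with \eqref{eq:torus}, (B3) and
$\Omega T_j=T_j\Omega$, give
\begin{equation}\label{eq:stable}
 T_j(U_J)=U_J\qquad(j\in J).
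\end{equation}
In particular every $T_x$ restricts to an automorphism of $\ULus$. Hence
\eqref{eq:currents} and $K_0=K_\delta K_{-\theta}$ yield
\begin{equation}\label{eq:basic}
 U_{I_0}\subseteq\UDr\subseteq\ULus,\qquad
 \Omega(\UDr)=\UDr,\qquad K_\mu\in\UDr\quad(\mu\in Q).
\end{equation}
So the only generators of $\ULus$ that can be missing from $\UDr$ are the
$E_0^{(a)}$ and $F_0^{(a)}$.

\subsection{Localizations and the main theorem}

An \emph{ordinary localization} is a ring $B=S^{-1}\A\subseteq\K$. For such a
ring, $B\otimes_\A\UDr$ and $B\otimes_\A\ULus$ are identified with the
$B$-spans $B\UDr$ and $B\ULus$ in $U$. Put
\[
 \mathcal N=
 \begin{cases}
  \varnothing,&\mathfrak g\neq A_{2n}^{(2)},\\
  \{4r\mid r\geq1\},&\mathfrak g=A_2^{(2)},\\
  \{8r\mid r\geq1\},&\mathfrak g=A_{2n}^{(2)},\ n\geq2.
 \end{cases}
\]
For ordinary localizations the following is \cite[Theorem~1.8]{JJ}. We allow
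any coefficient ring, because the proof is the same.

\begin{theorem}\label{thm:main}
Let $B$ be a commutative $\A$-algebra. The natural map
$B\otimes_\A\UDr\to B\otimes_\A\ULus$ is surjective if and only if
$\Phi_k(q)$ is a unit of $B$ for every $k\in\mathcal N$. In particular, for
an ordinary localization $B$,
\[
 B\UDr=B\ULus\quad\Longleftrightarrow\quad
 \Phi_k(q)\in B^\times\ \text{ for all }k\in\mathcal N.
\]
The least such localization is $\A$ outside type $A_{2n}^{(2)}$, is $C^*$ in
type $A_2^{(2)}$, and is $B^*$ in type $A_{2n}^{(2)}$ with $n\geq2$.
\end{theorem}

\part{The types other than \texorpdfstring{$A_{2n}^{(2)}$}{A2n(2)}}
\label{part:one}

\section{A bimodule lemma and the affine node}

The two lemmas of this section hold in every type. For $y\in U$, we write
$U_J\,y\,U_J$ for the span of the products $uyu'$ with $u,u'\in U_J$.

\begin{lemma}[Bimodule lemma]\label{lem:bimodule}
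Let $J\subset I$, $i\notin J$, $w\in W_J$ and $a\geq0$. Then
\[
 E_i^{(a)}\in U_J\;T_w^{-1}(E_i^{(a)})\;U_J.
\]
\end{lemma}

\begin{proof}
By (B3) and \eqref{eq:stable}, each $T_j$ with $j\in J$ maps
$U_JE_i^{(a)}U_J$ into itself. Hence $T_w(E_i^{(a)})\in U_JE_i^{(a)}U_J$.
Apply $T_w^{-1}$ and use \eqref{eq:stable} again.
\end{proof}

\begin{lemma}\label{lem:current}
Let $i\in I_0$ and $w\in W_{I_0}$, and put $z=wt_is_i$. Then
\[
 z(\alpha_i)=\nu_i\delta-w(\alpha_i),\qquad
 T_w^{-1}T_z(E_i^{(a)})\in\UDr\quad(a\geq0).
\]
\end{lemma}

\begin{proof}
The first formula follows from the definition of $t_i$. It shows that
$z(\alpha_i)>0$, so $T_zT_i=T_{wt_i}$ by (B1). Next, $t_i^{-1}$ sends every
positive finite root to a positive root. So (B1) and induction on the length
of $w$ give $T_{wt_i}=T_wT_{t_i}$. Therefore
\[
 T_w^{-1}T_z(E_i)=T_{t_i}T_i^{-1}(E_i)=-T_{t_i}(K_i^{-1}F_i)
 =\pm K_{\nu_i\delta-\alpha_i}\,x^-_{i,\nu_i}.
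\]
Take $a$-th powers, divide by $[a]_{q_i}!$, and use \eqref{eq:torus}.
\end{proof}

\begin{theorem}\label{thm:nonexceptional}
If $\mathfrak g\neq A_{2n}^{(2)}$, then $\UDr=\ULus$.
\end{theorem}

\begin{proof}
Since $\theta$ is a finite root, $\theta=w(\alpha_i)$ for some $i\in I_0$ and
$w\in W_{I_0}$. Then $\delta-\alpha_i=w^{-1}(\alpha_0)$, so $\nu_i=1$ and
$q_i=q_0$. The element $z$ of Lemma~\ref{lem:current} sends $\alpha_i$ to
$\delta-\theta=\alpha_0$. By (B2), that lemma says that
$T_w^{-1}(E_0^{(a)})\in\UDr$. Lemma~\ref{lem:bimodule} with $J=I_0$ now gives
$E_0^{(a)}\in\UDr$. Applying $\Omega$ gives $F_0^{(a)}\in\UDr$, and
\eqref{eq:basic} finishes the proof.
\end{proof}

\part{Type \texorpdfstring{$A_{2n}^{(2)}$}{A2n(2)} and its cyclotomic primes}
\label{part:two}

In Sections~\ref{sec:sufficiency} and~\ref{sec:necessity} we take
$\mathfrak g=A_{2n}^{(2)}$ with $n\geq1$. By \eqref{eq:data}, $\mathcal N$ is
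the set of positive multiples of $4d_1$.

\section{Scaled divided powers at the affine node}
\label{sec:sufficiency}

Put $v=q_1$ and $m=-a_{10}=4/d_1$, so that $q_0=v^m$. Let
\[
 X=T_0(E_1)=v^{-m}E_1E_0-E_0E_1,\qquad
 X^{(a)}=\frac{X^a}{[a]_v!}=T_0(E_1^{(a)}).
\]

\begin{lemma}\label{lem:X}
For every $a\geq0$ we have $X^{(a)}\in\UDr$.
\end{lemma}

\begin{proof}
Let $J=\{2,\dots,n\}$. If $n=1$, put $w=1$. If $n\geq2$, write the finite
root system of type $B_n$ as $\alpha_i=e_i-e_{i+1}$ $(i<n)$, $\alpha_n=e_n$,
and let $w\in W_J$ be the reflection in $e_2$. In both cases
$w(\alpha_1)=\theta-\alpha_1$ and $w(\alpha_0)=\alpha_0$. Also
$t_1^{-1}(\alpha_0)=\alpha_0-2\delta$ by \eqref{eq:data}. Thus $z=wt_1s_1$
satisfies
\[
 z(\alpha_1)=\alpha_0+\alpha_1=s_0(\alpha_1),\qquad
 z^{-1}(\alpha_0)=s_1(\alpha_0)-2\delta<0.
\]
The second relation and (B1) give $T_z=T_0T_{s_0z}$. The first relation and
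(B2) give $T_{s_0z}(E_1)=E_1$. So $T_z(E_1)=X$, and Lemma~\ref{lem:current}
shows that $T_w^{-1}(X^{(a)})\in\UDr$.

The node $0$ is not adjacent to $J$. Hence $T_0$ fixes $U_J$ pointwise and
commutes with $T_w$. Applying $T_0$ to Lemma~\ref{lem:bimodule} with $i=1$,
we get $X^{(a)}\in U_J\,T_w^{-1}(X^{(a)})\,U_J\subseteq\UDr$.
\end{proof}

\begin{proposition}\label{prop:multiple}
For $a\geq0$ put
\[
 c_a=\prod_{h=1}^a\frac{q^{8h}-1}{q^{2d_1h}-1}.
\]
Then $c_aE_0^{(a)}$ and $c_aF_0^{(a)}$ lie in $\UDr$, and $c_a$ is a product
of polynomials $\Phi_k(q)$ with $k\in\mathcal N$.
\end{proposition}

\begin{proof}
Define linear operators on $U$ by $P(u)=K_1^{-1}F_1u$ and
$R(u)=K_1^{-1}uF_1$, and put $\partial=P-R$. Since $RP=v^2PR$, the quantum
binomial theorem gives
\[
 \frac{\partial^a}{[a]_v!}
 =\sum_{r+s=a}(-1)^sv^{rs}\frac{P^rR^s}{[r]_v!\,[s]_v!},
 \qquad\text{where}\quad
 \frac{P^rR^s(u)}{[r]_v!\,[s]_v!}\doteq K_1^{-a}F_1^{(r)}uF_1^{(s)}.
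\]
So $\partial^a/[a]_v!$ preserves $\UDr$. We evaluate it on $X^{(a)}$.

The operator $\partial$ is a skew derivation:
$\partial(uu')=\partial(u)u'+(K_1^{-1}uK_1)\,\partial(u')$. We have
$K_1^{-1}E_0K_1=v^mE_0$ and $K_1^{-1}XK_1=v^{m-2}X$. Moreover,
\begin{equation}\label{eq:cell}
 \partial(E_0)=0,\qquad \partial(X)=[m]_vE_0,\qquad XE_0=v^{-m}E_0X.
\end{equation}
The first relation holds because $F_1$ commutes with $E_0$. For the second,
put $H=[E_1,F_1]$; then $F_1X-XF_1=E_0H-v^{-m}HE_0=[m]_vK_1E_0$. The third is
the Serre relation $E_0^2E_1-[2]_{q_0}E_0E_1E_0+E_1E_0^2=0$. For $b\geq1$ it
follows that
\[
 \partial(X^b)=[m]_v\sum_{p=0}^{b-1}v^{p(m-2)}X^pE_0X^{b-1-p}
 =[m]_v\Bigl(\sum_{p=0}^{b-1}v^{-2p}\Bigr)E_0X^{b-1}.
\]
The last sum is $v^{1-b}[b]_v$. Hence
$\partial(E_0^cX^{(b)})\doteq[m]_vE_0^{c+1}X^{(b-1)}$ for $c\geq0$. Iterating,
and using $[m]_v[h]_{q_0}=[mh]_v$, we obtain
\[
 \frac{\partial^a(X^{(a)})}{[a]_v!}
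 \doteq\frac{[m]_v^a\,E_0^a}{[a]_v!}
 =\Bigl(\prod_{h=1}^a\frac{[mh]_v}{[h]_v}\Bigr)E_0^{(a)}
 \doteq c_aE_0^{(a)}.
\]
This lies in $\UDr$ by Lemma~\ref{lem:X}. Since $\Omega(c_a)\doteq c_a$, so
does $c_aF_0^{(a)}$.

Finally, the $h$-th factor of $c_a$ is the product of the $\Phi_k(q)$ with
$k\mid8h$ and $k\nmid2d_1h$. The odd part of such a $k$ divides $h$, so its
$2$-part cannot divide $2d_1$. Hence $4d_1\mid k$.
\end{proof}

\section{A simple module and the cyclotomic obstruction}
\label{sec:necessity}

\subsection{The scaled root lattice}

Fix $k\geq1$. Let $\Bbbk$ be a field of any characteristic, with a ring
homomorphism $\A\to\Bbbk$ that sends $\Phi_k(q)$ to zero. Put
\[
 \ell_i=\frac{k}{\gcd(k,2d_i)},\qquad
 L=\bigoplus_{i\in I}\Z\,\ell_i\alpha_i .
\]
For $c\in\Z$, the conditions $\ell_i\mid c$, $k\mid2d_ic$ and
$\Phi_k(q)\mid q_i^c-q_i^{-c}$ are equivalent. Since $k$ divides
$2d_i\ell_ia_{ij}=2d_j\ell_ia_{ji}$, we get
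\begin{equation}\label{eq:lattice}
 \ell_j\mid\langle h_j,\gamma\rangle\qquad(j\in I,\ \gamma\in L).
\end{equation}
For $p\geq1$ we have
$(q_j^p-q_j^{-p})\qbin cp_{q_j}=(q_j^c-q_j^{-c})\qbin{c-1}{p-1}_{q_j}$. As
$\Phi_k(q)$ is prime in $\A$, this gives
\begin{equation}\label{eq:gauss}
 \qbin cp_{q_j}=0\ \text{ in }\Bbbk
 \qquad\text{if }\ell_j\mid c\text{ and }\ell_j\nmid p.
\end{equation}

\subsection{The weights of a simple module}

Let $\Lambda$ be a weight with $\langle h_0,\Lambda\rangle=\ell_0$ and
$\langle h_i,\Lambda\rangle=0$ for $i\in I_0$. We recall the construction of
the graded simple module of highest weight $\Lambda$ over $\Bbbk$.

Let $M$ be the Verma module of $U$ generated by a vector $\eta$ with
$E_i\eta=0$ and $K_i\eta=q_i^{\langle h_i,\Lambda\rangle}\eta$. It is
$Q$-graded with $\deg\eta=0$, and $\eta\neq0$ by the triangular decomposition
of $U$. For any graded module, the suffix $[\beta]$ will denote the component
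of degree $-\beta$. The elements $E_i^{(a)}$ and $F_j^{(b)}$ commute if
$i\neq j$. For $y\in M[\gamma]$, the rank-one commutation formula
\cite[Corollary~3.1.9]{L2} reads
\begin{equation}\label{eq:EF}
 E_j^{(a)}F_j^{(b)}y=\sum_{p=0}^{\min(a,b)}
 \qbin{a-b+\langle h_j,\Lambda-\gamma\rangle}{p}_{q_j}
 F_j^{(b-p)}E_j^{(a-p)}y .
\end{equation}
Call a homogeneous vector $y$ \emph{singular} if $E_i^{(a)}y=0$ for all
$i\in I$ and $a\geq1$. By these commutation rules, if $y$ is singular then
$\ULus y$ is spanned by the vectors
$F_{j_1}^{(b_1)}\cdots F_{j_s}^{(b_s)}y$. In particular the degree-zero
component of $\ULus\eta$ is $\A\eta$.

Let $V$ be the quotient of $\Bbbk\otimes_\A\ULus\eta$ by the sum of all its
graded submodules whose degree-zero component vanishes. Then
\[
 V=\bigoplus_{\beta\in Q_+}V[\beta],\qquad V[0]=\Bbbk\eta\neq0,
\]
and \eqref{eq:EF} holds in $V$. A singular vector in $V[\beta]$ with
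$\beta\neq0$ generates a graded submodule whose degree-zero component
vanishes. Such a vector is therefore zero.

\begin{lemma}\label{lem:weights}
If $\beta\notin L$, then $V[\beta]=0$.
\end{lemma}

\begin{proof}
Suppose not, and take a counterexample $\beta\in Q_+$ of least height. As
$\beta\neq0$, the space $V[\beta]$ contains a nonzero vector $F_j^{(b)}y$
with $b\geq1$, $y\in V[\gamma]$ and $\gamma=\beta-b\alpha_j$. By minimality
$\gamma\in L$, and so $\ell_j\nmid b$. We obtain a contradiction by showing
that $F_j^{(b)}y$ is singular.

Let $a\geq1$. The vector $E_i^{(a)}F_j^{(b)}y$ lies in $V[\beta-a\alpha_i]$.
By minimality it vanishes unless $b\alpha_j-a\alpha_i\in L$, that is, unless
$i=j$ and $a\equiv b\pmod{\ell_j}$. In this remaining case we use
\eqref{eq:EF}. The upper entry of the binomials is divisible by $\ell_j$, by
\eqref{eq:lattice} and the choice of $\Lambda$. So the terms with
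$\ell_j\nmid p$ vanish by \eqref{eq:gauss}. If $\ell_j\mid p$, then
$\ell_j\nmid a-p$. Hence $\gamma-(a-p)\alpha_j\notin L$, and
$E_j^{(a-p)}y=0$ by minimality.
\end{proof}

\subsection{Parity}

Let $V^{\mathrm{ev}}$ be the sum of those $V[\beta]$ for which the
coefficient of $\alpha_0$ in $\beta$ is divisible by $2\ell_0$.

\begin{proposition}\label{prop:parity}
If $k\in\mathcal N$, then $V^{\mathrm{ev}}$ is stable under $\UDr$ but not
under $F_0^{(\ell_0)}$.
\end{proposition}

\begin{proof}
We have $\ell_0=k/\gcd(k,8)$ and $\ell_n=k/2$. Since $4\mid k$, it follows
that $2\ell_0\mid\ell_n$. If $n\geq2$, then $8\mid k$ and $\ell_n=4\ell_0$.

The toral generators of $\UDr$ have degree zero, so they preserve
$V^{\mathrm{ev}}$. The generator $(x^\pm_{i,r})^{(a)}$ has degree
$\mu=a(r\delta\pm\alpha_i)$, in which the coefficient of $\alpha_0$ is $ar$.
If $\mu\notin L$, this generator acts on $V$ as zero by
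Lemma~\ref{lem:weights}. Suppose that $\mu\in L$. Then $\ell_0\mid ar$, and
$\ell_n$ divides the coefficient of $\alpha_n$ in $\mu$.
\begin{itemize}
\item If $i<n$, that coefficient is $2ar$ and $\ell_n=4\ell_0$. Hence
$2\ell_0\mid ar$.
\item If $i=n$, that coefficient is $2ar\pm a$. Both it and $2ar$ are
divisible by $2\ell_0$. Hence $2\ell_0\mid a$, and again $2\ell_0\mid ar$.
\end{itemize}
Thus every generator of $\UDr$ preserves $V^{\mathrm{ev}}$.

On the other hand, \eqref{eq:EF} gives
$E_0^{(\ell_0)}F_0^{(\ell_0)}\eta=\eta$. So $F_0^{(\ell_0)}$ sends
$\eta\in V^{\mathrm{ev}}$ to a nonzero vector of $V[\ell_0\alpha_0]$, and this
vector is not in $V^{\mathrm{ev}}$.
\end{proof}

\section{The least coefficient ring}
\label{sec:least}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:nonexceptional} we may assume that
$\mathfrak g=A_{2n}^{(2)}$. Let $D$ be the image of $B\otimes_\A\UDr$. It is
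a $B$-subalgebra of $B\otimes_\A\ULus$.

Suppose that $\Phi_k(q)\in B^\times$ for all $k\in\mathcal N$. By
Proposition~\ref{prop:multiple}, every $c_a$ is a unit of $B$, and $D$
contains $1\otimes E_0^{(a)}$ and $1\otimes F_0^{(a)}$. It contains the other
generators by \eqref{eq:basic}. Hence $D=B\otimes_\A\ULus$.

Suppose instead that $\Phi_k(q)\notin B^\times$ for some $k\in\mathcal N$.
Choose a maximal ideal $\mathfrak m$ of $B$ containing $\Phi_k(q)$, and take
$\Bbbk=B/\mathfrak m$ in Section~\ref{sec:necessity}. Then $V$ is a module
over $B\otimes_\A\ULus$. By Proposition~\ref{prop:parity}, $D$ preserves
$V^{\mathrm{ev}}$ and $1\otimes F_0^{(\ell_0)}$ does not. Hence
$D\neq B\otimes_\A\ULus$.

An ordinary localization therefore makes the two forms equal exactly when it
contains $\A[\Phi_k(q)^{-1}\mid k\in\mathcal N]$. This ring is $\A$, $C^*$ or
$B^*$ in the three respective cases.
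\end{proof}

We also recover \cite[Corollary~11.1]{JJ}.

\begin{corollary}
Let $\mathfrak g=A_{2n}^{(2)}$, and let $B$ be obtained from $\A$ by inverting
finitely many nonzero elements. Then $B\UDr\neq B\ULus$.
\end{corollary}

\begin{proof}
Write $B=\A[f^{-1}]$ with $f\neq0$. The prime $\Phi_k(q)$ is a unit of $B$
only if it divides $f$. This happens for finitely many $k$, whereas
$\mathcal N$ is infinite.
\end{proof}

\end{document}
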